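\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algcompatible}
\usepackage{cite,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tc}{\tilde c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{\LARGE\bf Hankel Dynamic Mode Decomposition and Computation of the Dissipative Spectrum of the Koopman Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Dynamic Mode Decomposition (DMD), applied to square Hankel matrices of one scalar time series, computes the Koopman eigenvalues inside the unit circle as well as those on it. The result covers systems that are analytically linearizable around a nonresonant attracting equilibrium, limit cycle or quasi-periodic torus. The observable is not assumed to lie in a finite-dimensional invariant subspace. For almost every analytic observable, every eigenvalue, amplitude and eigenfunction of the Koopman mode expansion is recovered as the record grows. The eigenfunctions converge uniformly on a neighborhood of the attractor, and the spurious eigenvalues away from the origin have vanishing amplitudes. For a typical $d$-dimensional torus, an amplitude on the $J$-th circle of eigenvalues inside the unit circle is obtained from $2n$ samples with error $\exp(-n^{d^{-J-1}+o(1)})$. No algorithm achieves a better exponent, even if it is given the dynamical system. The proof rests on the observation that DMD eigenvalues are algebraic functions of low degree in the data, and so can rarely be ill-conditioned. We also show that convergence fails for a residual set of observables when $d\ge2$, and that linear combinations of delays cannot approximate dissipative eigenfunctions around mixing hyperbolic attractors.
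\end{abstract}

\section{Introduction}

The operator introduced by Koopman \cite{Koopman} describes a nonlinear dynamical system through the linear evolution of functions on its state space. Its spectral expansion \cite{Mezic05}, and the link between this expansion and Dynamic Mode Decomposition (DMD) \cite{Rowley,Schmid}, have made it a standard tool for the analysis of data. We begin with the notions that are needed to describe our results.

Consider the discrete-time system
\begin{equation}\label{eq:system}
z'=T(z),\qquad z\in M,
\end{equation}
which may be a flow sampled at equal intervals. The Koopman operator acts on an observable $f$ by $Uf=f\circ T$, and $\phi$ is an eigenfunction with eigenvalue $\lambda$ if $U\phi=\lambda\phi$. When $f=\sum_\nu v_\nu\phi_\nu$ is expanded in eigenfunctions, the measurements along the trajectory of $z_0$ take the form
\begin{equation}\label{eq:KMD}
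f\circ T^t(z_0)=\sum_\nu c_\nu\lambda_\nu^t,\qquad c_\nu=v_\nu\phi_\nu(z_0).
\end{equation}
The $v_\nu$ are the Koopman modes, and we call the $c_\nu$ the amplitudes. Eigenvalues on the unit circle describe the motion on the attractor. Those inside the circle, called \emph{dissipative}, describe the approach to it. They give the rates of relaxation, and their eigenfunctions give the isostables and the linearizing coordinates of the basin \cite{MMM,Mezic20}.

Arbabi and Mezi\'c \cite{AM} proved that DMD of a Hankel matrix of measurements converges to eigenvalues on the unit circle, provided that the observable, restricted to an ergodic attractor, lies in a finite-dimensional invariant subspace. They closed their paper by suggesting that this method, Hankel-DMD, might also compute the dissipative eigenvalues. Ergodic averaging cannot decide this question, because a transient has no weight in an infinite-time average. Moreover, around a limit cycle or a torus the eigenvalues are dense on each of infinitely many concentric circles. A dissipative eigenvalue is then not isolated, and its contribution to \eqref{eq:KMD} is exponentially small next to infinitely many persistent oscillations.

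In this paper we answer the question for analytic systems that are linearizable around a nonresonant equilibrium, limit cycle or torus. We apply the usual algorithm, without truncation, to the $n\times n$ Hankel matrices formed from $2n$ samples. For almost every analytic observable, it recovers every term of \eqref{eq:KMD}, together with its eigenfunction, in the single limit $n\to\infty$. Away from the origin, the spurious eigenvalues are recognized by their amplitudes. The result allows small measurement noise. We also find the exact order of convergence. For a typical torus of dimension $d$, the error in an amplitude on the $J$-th inner circle is
\begin{equation}\label{eq:rate}
\exp\big(-n^{\,d^{-(J+1)}+o(1)}\big),
\end{equation}
and no other way of processing the samples improves the exponent.

Much of the convergence theory since \cite{AM} concerns the spectrum on the attractor. It includes moment methods \cite{KPM}, kernel methods with delays \cite{DG}, and pseudospectral convergence of Krylov approximations \cite{Mezic22}. On quasi-periodic attractors, rapid convergence is known for weighted averages \cite{TongLi} and adaptive filters \cite{RB}. Extended DMD converges strongly as an operator, which gives only conditional information on eigenvalues along subsequences \cite{KM}. Residual-based methods avoid spurious eigenvalues and work in $L^2$ with samples of the state space \cite{CT}; in general they need several successive limits \cite{CMS}. Eigenvalue convergence is known for Extended DMD of analytic expanding maps \cite{SBJ,Wormell}, and for a variant based on Taylor projection around an equilibrium \cite{MauroyMezic}. The filtered method of \cite{CMT} preserves the eigenfunctions that already lie in the dictionary. Generalized Laplace Analysis produces dissipative eigenfunctions once the eigenvalues are known \cite{MohrMezic}. We know of no earlier proof that a DMD algorithm recovers the dissipative spectrum of a limit cycle or a torus without an invariant dictionary.

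Hankel-DMD with square matrices is the Prony approximation of \cite{SM}, and its eigenvalues are the poles of a diagonal Pad\'e approximant to $\sum_\nu c_\nu/(x-\lambda_\nu)$. For an equilibrium this function is meromorphic away from the origin, and the theorems of Nuttall and Pommerenke apply \cite{Nuttall,Pommerenke}. For a cycle or a torus the unit circle is a natural boundary, with the dissipative poles behind it. Gammel and Nuttall \cite{GN} showed that Pad\'e approximants can cross such a boundary when the residues decay faster than geometrically. Ours decay more slowly, and we will see that convergence can indeed fail. We therefore work with almost every observable, in the sense of prevalence used in delay-embedding theory \cite{SYC,HSY}. It is known that random perturbations improve the conditioning of non-normal eigenvalue problems \cite{BKMS}, and random weights were observed in \cite{ZR} to give well-conditioned bases for complex bilinear forms. Our main estimate proves a bound of this kind for Hankel-DMD, in a norm adapted to the amplitudes at all scales.

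The paper is organized as follows. Section~\ref{sec:review} reviews the algorithm and the Koopman spectrum in the basin of attraction. Section~\ref{sec:stability} proves the stability estimate, and Section~\ref{sec:filters} shows that delays can isolate each eigenfunction. These are combined in Section~\ref{sec:convergence} to prove the main result, Theorem~\ref{thm:main}, which we then extend to systems that have only an asymptotic expansion. Section~\ref{sec:optimal} proves that the rate is optimal and establishes two limitations. Section~\ref{sec:examples} discusses examples, and Section~\ref{sec:summary} lists what remains open.

\section{Review of Hankel-DMD and the Koopman spectrum in the basin of attraction}\label{sec:review}

\subsection{The algorithm}

Let $y=(y_0,\dots,y_{2n-1})\in\R^{2n}$ hold successive measurements of a real observable $f$. Algorithm~\ref{alg} is the companion-matrix Hankel-DMD of \cite{AM} with equal numbers of rows and delays.

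\begin{algorithm}[H]
\caption{Hankel-DMD with square matrices}\label{alg}
\begin{algorithmic}[1]
\STATE{Form $X=(y_{l+t})_{0\le l,t<n}$ and $Y=(y_{l+t+1})_{0\le l,t<n}$.}
\STATE{The dynamic eigenvalues $\tl_1,\dots,\tl_n$ are the eigenvalues of the companion matrix $X^{-1}Y$.}
\STATE{The dynamic amplitudes $\tc_j$ solve $\sum_j\tc_j\tl_j^t=y_t$ for $0\le t<n$.}
\STATE{The candidate eigenfunctions are
\[
\tilde\phi_j=\ell_j(U)f,\qquad \ell_j(x)=\prod_{l\ne j}\frac{x-\tl_l}{\tl_j-\tl_l}.
\]}
\end{algorithmic}
\end{algorithm}

We call the data \emph{regular} if $X$ is invertible and the $\tl_j$ are distinct. The coefficients of $\ell_j$ then form an eigenvector of $X^{-1}Y$, so step 4 only fixes the normalization of the usual DMD eigenfunctions. The SVD-based variants \cite{Schmid,Tu}, run without truncation, diagonalize a matrix similar to $X^{-1}Y$.

It is convenient to use the classical interpretation of this algorithm as a Gauss quadrature (see e.g.\ \cite{PP}). For $b\in\R^{2n}$, let $L_b$ be the linear functional on complex polynomials of degree less than $2n$ with $L_b(x^t)=b_t$, and write $L=L_y$. The characteristic polynomial $Q$ of $X^{-1}Y$ is the unique monic polynomial of degree $n$ with $L(x^tQ)=0$ for $t<n$. For regular data, division by $Q$ gives
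\begin{equation}\label{eq:quad}
L(P)=\sum_{j=1}^n\tc_jP(\tl_j),\qquad \deg P<2n.
\end{equation}
No $\tc_j$ is zero, since $X$ has rank $n$. Fix square roots and put $e_j=\ell_j/\sqrt{\tc_j}$. Then
\begin{equation}\label{eq:orth}
L(e_je_l)=\delta_{jl},\qquad L(e_jP)=\sqrt{\tc_j}\,P(\tl_j)\quad\text{for }\deg P\le n.
\end{equation}
There is no complex conjugation in \eqref{eq:orth}, so it gives no upper bound on the size of $e_j$. Finding such a bound is the central difficulty.

\subsection{Systems and observables}\label{sec:setting}

Let the attractor $A$ be a torus of dimension $d\ge0$. The cases $d=0$ and $d=1$ are an equilibrium and a sampled limit cycle. We assume that a neighborhood $\N$ of $A$ has analytic coordinates $\theta\in(\R/2\pi\mathbb Z)^d$ and $\chi=(\chi_1,\dots,\chi_{d'})$, with $d'\ge1$ and $|\chi_l|<1$, in which
\begin{equation}\label{eq:normal}
T(\theta,\chi)=(\theta+\omega,\ \mu_1\chi_1,\dots,\mu_{d'}\chi_{d'}),\qquad 0<|\mu_l|<1.
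\end{equation}
Each $(\chi_l,\mu_l)$ is real or belongs to a complex conjugate pair. This is the standard setting for Koopman mode expansions off the attractor \cite{Mezic20}. The algorithm is given neither the coordinates nor $d$, $\omega$ and $\mu$.

For $\nu=(k,\alpha)\in\mathbb Z^d\times\mathbb Z_{\ge0}^{d'}$ we have the eigenfunction and eigenvalue
\[
\phi_\nu=e^{ik\cdot\theta}\chi^\alpha,\qquad \lambda_\nu=e^{ik\cdot\omega}\mu^\alpha .
\]
We use $\ell^1$ norms for indices, put $|\nu|=|k|+|\alpha|$, and let $\bar\nu$ be the index of $\overline{\phi_\nu}$. The distinct moduli of the eigenvalues are denoted by
\[
1=\rho_0>\rho_1>\rho_2>\cdots .
\]
Our nonresonance assumption is that, for some $\tau\ge1$ and all $\alpha,\alpha'$, there is $c_{\alpha,\alpha'}>0$ with
\begin{equation}\label{eq:dioph}
|e^{ik\cdot\omega}\mu^\alpha-\mu^{\alpha'}|\ge c_{\alpha,\alpha'}(1+|k|)^{-\tau}\qquad\text{whenever }(k,\alpha)\ne(0,\alpha').
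\end{equation}
If the numbers $\mu^\alpha$ are distinct, the Borel--Cantelli lemma shows that almost every $\omega$ satisfies \eqref{eq:dioph} for all $\tau>d$. Given $r>0$, only finitely many $\alpha$ have $|\mu^\alpha|>r/2$. Hence
\begin{equation}\label{eq:sep}
|\lambda_\nu-\lambda_{\nu'}|\ge c_r(1+|k|+|k'|)^{-\tau}\qquad\text{if }\nu\ne\nu'\text{ and }|\lambda_\nu|>r.
\end{equation}

Fix $a>0$, and let $\A$ be the real Banach space of observables
\[
f=\sum_\nu v_\nu\phi_\nu,\qquad v_{\bar\nu}=\overline{v_\nu},\qquad \|f\|_\A=\sum_\nu|v_\nu|e^{a|k|}<\infty .
\]
Any function that is real-analytic near $A$ belongs to $\A$, once $a$ is small and $\chi$ is rescaled to make $\N$ thin enough. A Borel property holds for \emph{almost every} $f\in\A$ if there is a random element $g$ with compactly supported law in $\A$ such that, for every $f_0\in\A$, the observable $f_0+g$ has the property with probability one. This notion is preserved under countable intersections, and it agrees with Lebesgue almost everywhere in finite dimensions \cite{HSY}.

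Every trajectory in the basin enters $\N$, and we start recording there. Fix any $z_0\in\N$ with $\chi_l(z_0)\ne0$ for all $l$, and define
\[
K=\{z\in\N:|\chi_l(z)|\le|\chi_l(z_0)|\text{ for all }l\},\qquad W_\nu=e^{-a|k|}|\phi_\nu(z_0)|.
\]
The set $K$ is a compact, forward-invariant neighborhood of $A$. There are $a_1,a_2>0$ such that
\begin{equation}\label{eq:weights}
e^{-a_2|\nu|}\le W_\nu\le e^{-a_1|\nu|},\qquad \sup_K|v_\nu\phi_\nu|=|c_\nu|\le\|f\|_\A W_\nu .
\end{equation}
The data are
\begin{equation}\label{eq:data}
y_t=f\circ T^t(z_0)+\eps_n\eta_t,\qquad 0\le t<2n,\qquad 0\le\eps_n\le\exp(-n^\beta),
\end{equation}
where $0<\beta\le1/\tau$ is fixed. The $\eta_t$ are independent random variables in $[-1,1]$ with densities at most one. Exact data are included by taking $\eps_n=0$ and $\beta=1/\tau$. With noise, all statements hold almost surely in $\eta$.

Throughout, $C$ and $c$ denote positive constants independent of $n$. We write $F\lesssim G$ if $F\le n^BG$ for some constant $B$ and all large $n$, uniformly in the indices and points involved. How large $n$ must be may depend on $f$ and $\eta$.

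\section{Stability of Hankel-DMD for almost every observable}\label{sec:stability}

In this section we bound the polynomials $e_j$. Their values measure how fast the dynamic eigenvalues move when the data are changed. The following lemma, which holds for any time series, says that fast motion can occur only near a small set of parameters. Its proof uses the classical principle that a zero-free function of bounded valence has a bounded logarithmic derivative \cite{Hayman}. We derive what we need from Bloch's theorem \cite[Chapter~XII]{Conway}: if $h$ is holomorphic on the disc of radius $\delta$ about $s$, its image contains a disc of radius $B_0\delta|h'(s)|$, where $B_0>0$ is absolute.

\begin{lemma}\label{lem:sens}
Let $y^0,b\in\R^{2n}$ and $\zeta\in\Cx$. Suppose that for at least one real $s$ the data $y^0+sb$ are regular and $\zeta$ is not a dynamic eigenvalue. Then there is a set $Z\subset\Cx$ of at most $2n^2$ points with the following property. If $s$ is real and $\dist(s,Z)\ge\delta>0$, the data $y^0+sb$ are regular and
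\[
\big|L_b\big((x-\tl_j)e_j^2\big)\big|\le\frac{\pi n}{B_0\delta}\,|\tl_j-\zeta|,\qquad j=1,\dots,n.
\]
\end{lemma}

\begin{proof}
The polynomial $F(x,s)=\det(xX-Y)$ has degree at most $n$ in each variable. Consider $\det X$, $F(\zeta,s)$ and the discriminant of $F$ with respect to $x$. These are nonzero polynomials in $s$, of degrees at most $n$, $n$ and $n(2n-2)$. Let $Z$ be the set of their zeros. On the complex disc of radius $\delta$ about $s$, the roots $\tl_j(\cdot)$ of $F$ are holomorphic, distinct, and different from $\zeta$.

Suppose that $\tl_j$ takes a value $x_*$ at $n+1$ points of the disc. Then $F(x_*,\cdot)$ vanishes identically, so one of the roots is identically $x_*$. Since the roots are distinct, that root is $\tl_j$. Thus $\tl_j$ is constant or takes each value at most $n$ times. In the second case the image of a branch $h=\log(\tl_j-\zeta)$ contains no disc of radius greater than $\pi n$, because such a disc contains $n+1$ points that are congruent modulo $2\pi i$. In both cases Bloch's theorem gives
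\[
|\tl_j'(s)|\le\frac{\pi n}{B_0\delta}\,|\tl_j(s)-\zeta|.
\]

Now fix the polynomial $P=(x-\tl_j)e_j^2$ that belongs to the given $s$, and differentiate \eqref{eq:quad} with respect to the parameter. Since $P(\tl_l)=0$ and $\tc_lP'(\tl_l)=\delta_{jl}$ for all $l$, we obtain $L_b(P)=\tl_j'(s)$.
\end{proof}

Let $\|P\|_\infty$ be the maximum of $|P|$ on the closed unit disc. We measure polynomials by
\begin{equation}\label{eq:norm}
\|P\|^2=\sum_{\nu'}W_{\nu'}|P(\lambda_{\nu'})|^2+\eps_n\|P\|_\infty^2,\qquad
\|P\|_\nu^2=\|P\|^2-W_\nu|P(\lambda_\nu)|^2 .
\end{equation}
Thus $\|P\|_\nu$ is small when the filter $P(U)$ removes everything except the term $\nu$. The Cauchy--Schwarz inequality, with Cauchy's estimate for the noise term, shows that for $\deg PR<2n$,
\begin{equation}\label{eq:bounded}
|L(PR)|\lesssim\|P\|\,\|R\|,\qquad
|L(PR)-c_\nu P(\lambda_\nu)R(\lambda_\nu)|\lesssim\|P\|_\nu\|R\|_\nu .
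\end{equation}

\begin{proposition}[\textbf{Stability of Hankel-DMD}]\label{prop:stab}
Let $0<r<1$, and apply Algorithm~\ref{alg} to the data \eqref{eq:data}. Then, for almost every $f\in\A$ and all large $n$, the data are regular, and for every $j$:
\newline (a) $\|e_j\|\lesssim1$.
\newline (b) $\|e_j\|_\nu^2\lesssim|\tl_j-\lambda_\nu|+e^{-n^2}$ for every $\nu$ with $|\nu|\le n^3$ and $|\lambda_\nu|>r$.
\end{proposition}

\begin{proof}
Fix $f_0\in\A$ and put $f=f_0+g$, where
\[
g=\sum_\nu\xi_\nu\,(1+|\nu|)^{-d-d'-1}e^{-a|k|}\phi_\nu,\qquad \xi_{\bar\nu}=\overline{\xi_\nu}.
\]
The real parameters of $g$ are $\xi_\nu$ when $\nu=\bar\nu$, and $\operatorname{Re}\xi_\nu$ and $\operatorname{Im}\xi_\nu$ for each pair $\nu\ne\bar\nu$. We take them uniform on $[-1,1]$ and independent of each other and of $\eta$. The law of $g$ has compact support in $\A$. We count the $\eta_t$ among the parameters too.

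The data depend on each parameter $s$ through a term $sb$, with a fixed vector $b\in\R^{2n}$. Put $u_\nu=(1+|\nu|)^{-d-d'-1}e^{-a|k|}\phi_\nu(z_0)$. For a pair $\nu\ne\bar\nu$, the two vectors are $b_t=2\operatorname{Re}(u_\nu\lambda_\nu^t)$ and $b'_t=-2\operatorname{Im}(u_\nu\lambda_\nu^t)$, so that
\begin{equation}\label{eq:eval}
u_\nu P(\lambda_\nu)=\tfrac12\big(L_b(P)-iL_{b'}(P)\big).
\end{equation}
For $\nu=\bar\nu$ we simply have $L_b(P)=u_\nu P(\lambda_\nu)$. For the parameter $\eta_t$, the number $L_b(P)$ is $\eps_n$ times the coefficient of $x^t$ in $P$.

There are infinitely many distinct $\lambda_\nu$, so the vectors $b$ span $\R^{2n}$ by Vandermonde's determinant. Choose $2n$ of them that form a basis and condition on the other parameters. This shows that $y$ has a density. For any $\zeta$, the three polynomials used in Lemma~\ref{lem:sens} are nonzero as polynomials in $y$, as one sees from $y_t=\sum_{j=1}^nx_j^t$ with distinct real $x_j\ne\zeta$. Almost surely, therefore, the data are regular and no $\lambda_\nu$ is a dynamic eigenvalue.

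Let $I_n=\{\nu:|\nu|\le n^3\}$. Take $\zeta=\lambda_\nu$ with $\nu\in I_n$, and let $s$ be a parameter attached to an index in $I_n$ or one of $\eta_0,\dots,\eta_{2n-1}$. Conditioned on the other parameters, Lemma~\ref{lem:sens} applies almost surely, and the probability that $\dist(s,Z)<\delta$ is at most $4n^2\delta$. There are polynomially many choices of $(\zeta,s)$. If $\delta$ is a sufficiently negative power of $n$, the total probability is summable over $n$. For $\nu'\in I_n$ we have $W_{\nu'}\lesssim|u_{\nu'}|$. By the Borel--Cantelli lemma and \eqref{eq:eval}, almost surely, for all $j$ and all $\nu,\nu'\in I_n$,
\begin{align}
W_{\nu'}\,|\lambda_{\nu'}-\tl_j|\,|e_j(\lambda_{\nu'})|^2&\lesssim|\tl_j-\lambda_\nu|,\label{eq:master1}\\
\eps_n\|(x-\tl_j)e_j^2\|_\infty&\lesssim|\tl_j-\lambda_\nu|.\label{eq:master2}
\end{align}
We now estimate three parts of the norm \eqref{eq:norm}.

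\emph{Indices in $I_n$.} Taking $\nu=\nu'$ in \eqref{eq:master1} gives
\begin{equation}\label{eq:pointwise}
W_{\nu'}|e_j(\lambda_{\nu'})|^2\lesssim1,\qquad\nu'\in I_n.
\end{equation}
By \eqref{eq:master1}, \eqref{eq:pointwise} and the triangle inequality,
\[
|\lambda_{\nu'}-\lambda_\nu|\,W_{\nu'}|e_j(\lambda_{\nu'})|^2\lesssim|\tl_j-\lambda_\nu| .
\]
If $|\lambda_\nu|>r$ and $\nu'\ne\nu$, the first factor is at least $cn^{-3\tau}$ by \eqref{eq:sep}. Summing over the polynomially many $\nu'\in I_n$ gives the bounds required in (a) and (b) for this part.

\emph{The noise term.} By Bernstein's inequality, $|e_j^2|\ge\frac12\|e_j\|_\infty^2$ on an arc of the unit circle of length $1/(2n)$. This arc contains a point at distance at least $c(1+|\tl_j|)/n$ from $\tl_j$. Hence \eqref{eq:master2} gives
\[
\eps_n\|e_j\|_\infty^2\lesssim\frac{|\tl_j-\lambda_\nu|}{1+|\tl_j|}\le\min\{1,|\tl_j-\lambda_\nu|\}.
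\]

\emph{Indices outside $I_n$.} The eigenvalues $1,\mu_1,\dots,\mu_1^{n-1}$ have indices in $I_n$, weights at least $e^{-a_2n}$, and mutual distances at least $(1-|\mu_1|)|\mu_1|^n$. Lagrange interpolation at these points and \eqref{eq:pointwise} give $\|e_j\|_\infty\le e^{Cn^2}$. Since $\sum_{\nu'\notin I_n}W_{\nu'}\le Ce^{-a_1n^3/2}$, these indices contribute at most $e^{-n^2}$ for large $n$.
\end{proof}

\section{Isolation of Koopman eigenfunctions by time delays}\label{sec:filters}

The second ingredient is a polynomial filter that keeps one eigenvalue and suppresses the others. It is used only in the analysis. Filters that vanish at the leading frequencies of a signal on an attractor appear in \cite{RB}. Here we need one such filter for each circle of eigenvalues.

\begin{lemma}\label{lem:circle}
Let $\rho,\sigma\in(0,1]$. Let $E$ be a subset of the circle $|x|=\rho$ whose points are at mutual distance at least $\sigma$, and let $\dist(\zeta,E)\ge\sigma/2$. There is a polynomial $p$ with
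\[
p(\zeta)=1,\qquad p|_E=0,\qquad\deg p\le C/\sigma,\qquad\max_{|x|\le\rho}|p(x)|\le C/\sigma^2,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
We may assume that $E$ is not empty. For $u\in E$, let $G_u(x)=\big(N^{-1}\sum_{t<N}(x/u)^t\big)^2$. Then $G_u(u)=1$, $|G_u|\le1$ on $|x|\le\rho$, and $|G_u(u')|\le4/(N|u-u'|)^2$ for $u'\in E\setminus\{u\}$. On either half-circle starting from $u'$, the $l$-th further point of $E$ is at distance at least $2l\sigma/\pi$ from $u'$. For $N=\lceil C/\sigma\rceil$ with $C$ large, we thus have $\sum_{u\ne u'}|G_u(u')|\le1/2$.

By diagonal dominance there is $h=\sum_uh_uG_u$ with $h(u)=1/(u-\zeta)$ on $E$ and $|h_u|\le2/\dist(\zeta,E)$. Take $p=1-(x-\zeta)h$. The bound on $p$ follows from $\#E\le2\pi/\sigma$ and from $|x-\zeta|\le2+\dist(\zeta,E)$ for $|x|\le\rho$.
\end{proof}

The filter for an inner circle is exponentially large on the outer circles. Its degree must therefore be small compared with the logarithm of the suppression already achieved there. This forces the hierarchy of scales in the next proof.

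\begin{proposition}[\textbf{Isolation of an eigenvalue}]\label{prop:filter}
Let $\rho_{J+1}<r<\rho_J$. There is $c_1>0$ such that the following holds for all large $n$, with
\[
\Delta=\exp\big(-c_1n^{\beta\tau^{-J}}\big).
\]
There is a nonempty set $S_n\subset\{\nu:|\nu|\le n^3,\ |\lambda_\nu|>r\}$ such that:
\newline (a) $S_n$ contains every $\nu$ with $|\lambda_\nu|>r$ and $W_\nu\ge\Delta$.
\newline (b) If $|\zeta|\ge r$ and $\nu$ minimizes $|\zeta-\lambda_\nu|$ over $S_n$, there is a polynomial $p$ of degree less than $n$ with $p(\zeta)=1$ and $\|p\|_\nu\le\Delta$.
\end{proposition}

\begin{proof}
Let $\kappa\in(0,1)$ be a small constant; the constants $C$ below do not depend on it. Define
\[
N_0=\kappa n^\beta,\qquad N_{q+1}=\kappa N_q^{1/\tau}\quad(0\le q<J),\qquad m=\lfloor\kappa N_J\rfloor .
\]
For large $n$ the $N_q$ decrease with $q$, and $N_{q+1}^\tau\le\kappa N_q$. Also $N_J$ is a constant multiple of $n^{\beta\tau^{-J}}$. Let $S_n$ consist of the indices with $|\lambda_\nu|=\rho_q$ and $|k|\le N_q$ for some $q\le J$. An index outside $S_n$ with $|\lambda_\nu|>r$ has $W_\nu<e^{-a_1N_J}$. This gives (a) if $c_1$ is small.

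Let $\zeta$ and $\nu$ be as in (b), and let $E_q$ be the set of eigenvalues of modulus $\rho_q$ with indices in $S_n\setminus\{\nu\}$. By \eqref{eq:sep} and the gaps between the circles, each point of $E_q$ is at distance at least $\sigma_q=N_q^{-\tau}/C$ from every other eigenvalue indexed by $S_n$. Since $\lambda_\nu$ is nearest to $\zeta$, we have $\dist(\zeta,E_q)\ge\sigma_q/2$. Lemma~\ref{lem:circle} gives $p_q$ of degree at most $CN_q^\tau$ that vanishes on $E_q$, equals one at $\zeta$, and satisfies $|p_q|\lesssim1$ on $|x|\le\rho_q$. By the maximum principle outside that disc,
\[
\|p_q\|_\infty\lesssim\rho_q^{-\deg p_q}\le\exp(CN_q^\tau).
\]
Now put
\[
p(x)=(x/\zeta)^m\prod_{q=0}^Jp_q(x).
\]
Then $p(\zeta)=1$. Since $\beta\tau\le1$, we have $\deg p\le C\kappa n$, which is less than $n$ for small $\kappa$. On $|x|\le\rho_q$ with $q\le J$, the factors $p_0,\dots,p_q$ are $\lesssim1$, and so
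\[
|p(x)|\lesssim r^{-m}\exp\Big(C\sum_{q<q'\le J}N_{q'}^\tau\Big)\le\exp(C\kappa N_q).
\]

On the circle $|x|=\rho_q$, only indices with $|k|>N_q$ contribute to $\|p\|_\nu^2$. Their total weight is at most $Ce^{-a_1N_q/2}$, so their contribution is $\lesssim\exp(2C\kappa N_q-a_1N_q/2)$. The noise term is $\lesssim\exp(2C\kappa N_0-n^\beta)$. On $|x|\le\rho_{J+1}$ all the $p_q$ are $\lesssim1$, so the remaining eigenvalues contribute $\lesssim(\rho_{J+1}/r)^{2m}$. For small $\kappa$, each of these $J+3$ contributions is $\lesssim e^{-cN_J}$. This gives (b) if $c_1$ is small.
\end{proof}

\section{Convergence of Hankel-DMD to the dissipative spectrum}\label{sec:convergence}

We can now prove the main result. Outside a disc of arbitrarily small radius $r$, the expansion computed by the algorithm agrees term by term with \eqref{eq:KMD}, apart from terms of negligible amplitude.

\begin{theorem}[\textbf{Convergence of Hankel-DMD inside the unit circle}]\label{thm:main}
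Let the system satisfy \eqref{eq:normal} and \eqref{eq:dioph}, let $z_0\in\N$ have $\chi_l(z_0)\ne0$ for all $l$, and apply Algorithm~\ref{alg} to the data \eqref{eq:data}. Let $J\ge0$ and $\rho_{J+1}<r<\rho_J$. There is $c>0$, independent of $f$, such that the following holds with
\[
\delta_n=\exp\big(-c\,n^{\beta\tau^{-J}}\big).
\]
For almost every $f\in\A$ and all large $n$, the data are regular. Moreover, there is a one-to-one pairing of some dynamic eigenvalues with some Koopman eigenvalues of modulus greater than $r$ such that:
\newline (a) Every $\lambda_\nu$ with $|\lambda_\nu|>r$ and $|c_\nu|\ge\delta_n$ is paired.
\newline (b) Every $\tl_j$ with $|\tl_j|\ge r$ and $|\tc_j|\ge\delta_n$ is paired.
\newline (c) If $\tl_j$ is paired with $\lambda_\nu$, it is the dynamic eigenvalue nearest to $\lambda_\nu$, and
\[
|\tl_j-\lambda_\nu|\le\delta_n,\qquad|\tc_j-c_\nu|\le\delta_n,\qquad\sup_K|\tilde\phi_j-v_\nu\phi_\nu|\le\delta_n .
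\]
\end{theorem}

\begin{proof}
Let $f$ be as in Proposition~\ref{prop:stab}, take $\Delta$ and $S_n$ from Proposition~\ref{prop:filter}, and put $\delta_n=\Delta^{1/5}$. Any positive power of $\Delta$ decays faster than all powers of $n$. We pair $\tl_j$ with $\lambda_\nu$ when
\[
\nu\in S_n\quad\text{and}\quad|\tl_j-\lambda_\nu|\le\Delta^{1/2}.
\]
We check at the end that this pairing is one-to-one.

Let $\zeta$, $\nu$ and $p$ be as in Proposition~\ref{prop:filter}(b). The polynomial $P=(x-\lambda_\nu)p$ has degree at most $n$ and vanishes at $\lambda_\nu$, so $\|P\|\le2\Delta$. By \eqref{eq:orth}, \eqref{eq:bounded} and Proposition~\ref{prop:stab}(a),
\begin{equation}\label{eq:key}
|\tc_j|\,|p(\tl_j)|^2\,|\tl_j-\lambda_\nu|^2=|L(e_jP)|^2\lesssim\Delta^2\qquad\text{for every }j.
\end{equation}

For (a), let $|\lambda_\nu|>r$ and $|c_\nu|\ge\delta_n$. By \eqref{eq:weights} we have $W_\nu\ge\Delta$ for large $n$, so $\nu\in S_n$. Take $\zeta=\lambda_\nu$. By \eqref{eq:quad} and \eqref{eq:bounded},
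\[
\Big|\sum_j\tc_jp(\tl_j)^2-c_\nu\Big|=|L(p^2)-c_\nu|\lesssim\Delta^2 .
\]
Some $j$ therefore has $|\tc_j||p(\tl_j)|^2\ge\delta_n/(2n)$. For this $j$, \eqref{eq:key} gives $|\tl_j-\lambda_\nu|\lesssim\Delta^{9/10}$, so $\lambda_\nu$ is paired.

For (b), take $\zeta=\tl_j$. Then $p(\tl_j)=1$, and \eqref{eq:key} again gives $|\tl_j-\lambda_\nu|\lesssim\Delta^{9/10}$ for some $\nu\in S_n$.

For (c), let $\tl_j$ be paired with $\lambda_\nu$ and put $u=e_j(\lambda_\nu)$. Proposition~\ref{prop:stab}(b) gives $\|e_j\|_\nu\lesssim\Delta^{1/4}$. Applying \eqref{eq:bounded} to $L(e_j^2)=1$ and to $L(e_j)=\sqrt{\tc_j}$, we get
\begin{equation}\label{eq:local}
|c_\nu u^2-1|\lesssim\Delta^{1/2},\qquad\big|\sqrt{\tc_j}-c_\nu u\big|\lesssim\Delta^{1/4}.
\end{equation}
The first estimate gives $|(c_\nu u)^2-c_\nu|\lesssim\Delta^{1/2}$. In particular $c_\nu u$ is bounded, and hence so is $\sqrt{\tc_j}$. By the second estimate, both $\tc_j$ and $c_\nu\ell_j(\lambda_\nu)=c_\nu u\sqrt{\tc_j}$ differ from $(c_\nu u)^2$ by $\lesssim\Delta^{1/4}$. Thus
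\begin{equation}\label{eq:final}
|\tc_j-c_\nu|\lesssim\Delta^{1/4},\qquad|c_\nu|\,|\ell_j(\lambda_\nu)-1|\lesssim\Delta^{1/4},\qquad\|\ell_j\|_\nu\lesssim\Delta^{1/4}.
\end{equation}
Since $\tilde\phi_j=\sum_{\nu'}\ell_j(\lambda_{\nu'})v_{\nu'}\phi_{\nu'}$, it follows from \eqref{eq:weights} and the Cauchy--Schwarz inequality that
\[
\sup_K|\tilde\phi_j-v_\nu\phi_\nu|\le|c_\nu|\,|\ell_j(\lambda_\nu)-1|+C\|f\|_\A\|\ell_j\|_\nu\lesssim\Delta^{1/4}.
\]
All three errors in (c) are therefore at most $\delta_n$ for large $n$.

By \eqref{eq:sep}, the eigenvalues indexed by $S_n$ are more than $2\Delta^{1/2}$ apart, so no $\tl_j$ is paired twice. Suppose that $\tl_j$ and $\tl_l$, with $j\ne l$, are both paired with $\lambda_\nu$, and put $u'=e_l(\lambda_\nu)$. Then $L(e_je_l)=0$ and \eqref{eq:bounded} give $|c_\nu uu'|\lesssim\Delta^{1/2}$. But \eqref{eq:local} gives $|(c_\nu uu')^2-1|\lesssim\Delta^{1/2}$, a contradiction for large $n$. So the pairing is one-to-one, and the partner of $\lambda_\nu$ is the dynamic eigenvalue nearest to it.
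\end{proof}

Almost every $f$ has $c_\nu\ne0$ for all $\nu$, and it is enough to apply the theorem to rational $r$. A single time series therefore yields the whole spectrum.

\begin{corollary}\label{cor:all}
Under the assumptions of Theorem~\ref{thm:main}, for almost every $f\in\A$, as $n\to\infty$:
\newline (a) For every $\nu$, the dynamic eigenvalue $\tl_j$ nearest to $\lambda_\nu$ converges to $\lambda_\nu$, its amplitude converges to $c_\nu$, and $\tilde\phi_j\to v_\nu\phi_\nu\ne0$ uniformly on $K$.
\newline (b) For every $r\in(0,1)$ different from all $\rho_q$, the set $\{\tl_j:|\tl_j|\ge r,\ |\tc_j|\ge1/n\}$ converges in the Hausdorff metric to the closure of $\{\lambda_\nu:|\lambda_\nu|>r\}$.
\newline (c) For $j$ as in (a) and every other observable $h=\sum h_{\nu'}\phi_{\nu'}\in\A$, we have $\ell_j(U)h\to h_\nu\phi_\nu$ uniformly on $K$.
\end{corollary}

\begin{proof}
For fixed $\nu$ we eventually have $|c_\nu|\ge\delta_n$, which gives (a). Each point of the first set in (b) is within $\delta_n$ of the second set. By (a) and compactness, the second set is eventually within any given distance of the first. Part (c) follows from the last two bounds in \eqref{eq:final}.
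\end{proof}

\begin{remark}
The eigenfunctions extend to the whole basin by $\phi_\nu=\lambda_\nu^{-t}\phi_\nu\circ T^t$. Any compact subset of the basin is mapped into $K$ by some fixed $T^t$, and on that subset $\tl_j^{-t}\tilde\phi_j\circ T^t\to v_\nu\phi_\nu$ uniformly. The eigenfunctions are thus obtained at states that the recorded trajectory never visits.
\end{remark}

\subsection{Extension to asymptotic expansions}\label{sec:extension}

For a partial differential equation, or for an initial state far from the attractor, one may know the expansion \eqref{eq:KMD} only up to an exponentially small remainder. The theorem survives if a random sequence of the size of that remainder is added to the record.

Let $M$ be any set and $K\subset M$ a forward-invariant subset containing $z_0$. Suppose that functions $\theta$ and $\chi$ on $K$ evolve as in \eqref{eq:normal}, with $\chi$ bounded and $\chi_l(z_0)\ne0$ for all $l$. They need not form a system of coordinates. Fix $r_0\in(0,1)$, keep only the indices with $|\lambda_\nu|>r_0$, and let $\A_0$ be the corresponding version of $\A$. Condition \eqref{eq:dioph} is required only for the finitely many $\alpha,\alpha'$ that remain.

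\begin{proposition}[\textbf{Convergence with a remainder}]\label{prop:remainder}
Let $h$ be a real observable with $\sup_K|h\circ T^t|\le Cr_0^t$ for all $t\ge0$. Let $f=f_1+h$, and add $r_0^t\eta'_t$ to the data \eqref{eq:data}, where the $\eta'_t$ are uniform on $[-1,1]$ and independent of each other and of $\eta$. Then, for almost every $f_1\in\A_0$ and almost every $\eta'$, the conclusions of Theorem~\ref{thm:main} hold whenever $r>r_0$.
\end{proposition}

\begin{proof}
The bounds \eqref{eq:weights} hold up to constant factors. Put $[P]=\max_{|x|\le r_0}|P(x)|$, and add $[P]^2$ to both expressions in \eqref{eq:norm}. By Cauchy's estimate, $\sup_K|P(U)h|\lesssim[P]$ for $\deg P<2n$, and the added sequence changes $L(P)$ by $\lesssim[P]$. So \eqref{eq:bounded} still holds.

In Proposition~\ref{prop:stab}, include the $\eta'_t$ among the parameters. They give $y$ a density, and Lemma~\ref{lem:sens} yields $[(x-\tl_j)e_j^2]\lesssim|\tl_j-\lambda_\nu|$. Bernstein's inequality on the circle $|x|=r_0$ then gives $[e_j]^2\lesssim\min\{1,|\tl_j-\lambda_\nu|\}$, exactly as for the noise term. It follows that $\|e_j\|_\infty\lesssim r_0^{-n}$, which replaces the interpolation bound used for the indices outside $I_n$.

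In Proposition~\ref{prop:filter}, the new term is $[p]^2\lesssim(r_0/r)^{2m}$. The proof of Theorem~\ref{thm:main} now applies. Its only additional term is $\ell_j(U)h$ in the eigenfunction error, and this is $\lesssim\|\ell_j\|_\nu$ on $K$.
\end{proof}

\section{Optimality of the rate and limitations of the method}\label{sec:optimal}

In this section the data are exact. In the first two subsections we use the setting of Section~\ref{sec:setting} with $d\ge1$. We call $\omega$ \emph{typical} if \eqref{eq:dioph} holds for every $\tau>d$ and if, for every $\sigma>1/d$,
\begin{equation}\label{eq:simul}
\dist(t\omega,2\pi\mathbb Z^d)\ge c_\sigma t^{-\sigma},\qquad t=1,2,\dots .
\end{equation}
When the $\mu^\alpha$ are distinct, almost every $\omega$ is typical by the Borel--Cantelli lemma. We write $\theta_t=\theta(z_0)+t\omega$ and use the norm $\|\cdot\|_\A$ for complex observables as well. The next lemma says that any sufficiently small signal can be imitated by a function of $\theta$ alone.

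\begin{lemma}\label{lem:interp}
Let $\omega$ be typical and $\sigma>1/d$. For all large $N$ and any numbers $b_0,\dots,b_{N-1}$, there is a trigonometric polynomial $H$ with
\[
H(\theta_t)=b_t\quad(t<N),\qquad\|H\|_\A\le e^{N^\sigma}\max_t|b_t|,
\]
whose mean has modulus at most $\frac12\max_t|b_t|$. It is real if the $b_t$ are real.
\end{lemma}

\begin{proof}
Choose $1/d<\sigma_1<\sigma_2<\sigma$, put $D=\lceil N^{\sigma_2}\rceil$, and let
\[
G_0(\vartheta)=\prod_{l=1}^d\frac1{2D+1}\sum_{|u|\le D}e^{iu\vartheta_l},\qquad G=G_0^{\lceil\log_22N\rceil}.
\]
Let $t\ne t'$ be less than $N$. By \eqref{eq:simul}, some coordinate of $\theta_t-\theta_{t'}$ is at least $cN^{-\sigma_1}$ away from $2\pi\mathbb Z$. For large $N$ this gives $|G_0(\theta_t-\theta_{t'})|\le1/2$, and so $|G(\theta_t-\theta_{t'})|\le1/(2N)$. Since $G(0)=1$, diagonal dominance gives an interpolant $H=\sum_tH_tG(\cdot-\theta_t)$ with $\sum_t|H_t|\le2N\max_t|b_t|$.

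The Fourier coefficients of $G$ are nonnegative, sum to one, and vanish for $|k|>dD\lceil\log_22N\rceil$. This gives the norm bound. Each coefficient is at most $(2D+1)^{-d}\le1/(4N)$, which gives the bound on the mean.
\end{proof}

\subsection{A lower bound for all algorithms}

\begin{proposition}[\textbf{Optimality of Hankel-DMD}]\label{prop:lower}
Let $\omega$ be typical, and fix $\nu$ with $|\lambda_\nu|=\rho_J$.
\newline (a) Let $\Gamma_n:\R^{2n}\to\Cx$ be any Borel maps, which may depend on $T$, $z_0$ and $\nu$. If $\gamma>d^{-(J+1)}$, then for almost every $f\in\A$ and all large $n$,
\[
|\Gamma_n(y_0,\dots,y_{2n-1})-c_\nu|\ge\exp(-n^\gamma).
\]
(b) For almost every $f\in\A$, the amplitude of the dynamic eigenvalue nearest to $\lambda_\nu$ differs from $c_\nu$ by $\exp\big(-n^{d^{-(J+1)}+o(1)}\big)$.
\end{proposition}

\begin{proof}
We construct an observable that is invisible in the first $2n$ samples but has a sizable amplitude at $\nu$. Choose $\sigma>1/d$ with $\sigma^{J+1}<\gamma$, and choose $\Lambda\ge1$ with $\Lambda\log(\rho_q/\rho_{q+1})\ge1$ for all $q<J$. Put
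\[
M_0=2n,\qquad M_{q+1}=\min\{M_q,\lceil\Lambda M_q^\sigma\rceil\},
\]
so that $M_J^\sigma\le Cn^{\sigma^{J+1}}$. For $q=J,\dots,0$ we find a complex observable $h_q$ such that:
\begin{itemize}
\item[(i)] it involves only eigenvalues of modulus at most $\rho_q$;
\item[(ii)] it vanishes at $T^t(z_0)$ for $t<M_q$;
\item[(iii)] its coefficient at $\nu$ has modulus at least $1/2$, and $\|h_q\|_\A\le C\exp(M_J^\sigma)$.
\end{itemize}
Start with $h_J=(1-H)\phi_\nu$, where $H$ is given by Lemma~\ref{lem:interp} with $N=M_J$ and $b_t=1$. Suppose that $h_{q+1}$ has been found. If $M_{q+1}=M_q$, take $h_q=h_{q+1}$. Otherwise choose $\alpha'$ with $|\mu^{\alpha'}|=\rho_q$, and set
\[
b_t=\frac{h_{q+1}(T^t(z_0))}{\chi^{\alpha'}(T^t(z_0))},\qquad t<M_q .
\]
By (i) and (ii),
\[
|b_t|\le C\|h_{q+1}\|_\A(\rho_{q+1}/\rho_q)^{M_{q+1}}\le C\|h_{q+1}\|_\A\exp(-M_q^\sigma).
\]
Let $H$ interpolate these values and put $h_q=h_{q+1}-H\chi^{\alpha'}$. The norm grows by at most a constant factor. The coefficient at $\nu$ is unchanged because $\rho_q>\rho_J$.

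Normalizing the real or the imaginary part of $h_0$, we obtain for all $n\ge n_0$ an observable $g_n\in\A$ of norm one. It vanishes on the first $2n$ states of the trajectory, and its amplitude at $\nu$ has modulus at least $\exp(-Cn^{\sigma^{J+1}})$. Let $f=f_0+\sum_{n\ge n_0}n^{-2}\xi_ng_n$, with $\xi_n$ independent and uniform on $[-1,1]$. The first $2n$ samples do not depend on $\xi_n$. Conditioning on the other variables, we see that the inequality in (a) fails with probability at most $n^2\exp(Cn^{\sigma^{J+1}}-n^\gamma)$. This is summable, which proves (a).

Part (b) follows from (a) and Theorem~\ref{thm:main} with $\beta=1/\tau$, along sequences $\gamma\downarrow d^{-(J+1)}$ and $\tau\downarrow d$.
\end{proof}

\subsection{Failure for a residual set of observables}

Delay-embedding theorems hold both for almost every observable and for a residual set of them \cite{SYC,Takens}. For the dissipative spectrum, the two notions of genericity give opposite answers. In particular, the exceptional set in Theorem~\ref{thm:main} cannot be removed.

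\begin{proposition}[\textbf{Divergence for a residual set}]\label{prop:baire}
Let $d\ge2$ and let $\omega$ be typical. For $f$ in a dense $G_\delta$ subset of $\A$, there are infinitely many $n$ for which $X$ is invertible and no dynamic eigenvalue lies in the annulus $1/n\le|x|\le1-1/n$.
\end{proposition}

\begin{proof}
For each $n$, the set of observables with this property is open. By Baire's theorem, it suffices to show that any $f$ with finitely many nonzero coefficients acquires the property, for all large $n$, after a perturbation that tends to zero.

Write $y_t=y'_t+y''_t$, where $y'_t$ collects the $m$ nonzero terms of \eqref{eq:KMD} with $|\lambda_\nu|=1$. Then $|y''_t|\le C\rho_1^t$. Apply Lemma~\ref{lem:interp} with $N=2n$, with $1/d<\sigma<1$, and with
\[
b_t=0\quad(t<n-m-1),\qquad b_{n-m-1}=\rho_1^n-y''_{n-m-1},\qquad b_t=-y''_t\quad(t\ge n-m).
\]
The interpolant has norm at most $C\rho_1^n\exp((2n)^\sigma)$, which tends to zero. The data of $f+H$ are $y'_t$ plus a sequence that vanishes for $t\ge n-m$ and is nonzero at $t=n-m-1$.

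Let $Q=x^{n-m}\prod(x-\lambda_\nu)$, the product being over the $m$ terms of $y'$. For the new data, $L(x^tQ)=0$ for $t<n$. The matrix $X$ represents the form $L(PR)$ on
\[
\Cx[x]/(Q)\cong\Cx^m\oplus\Cx[x]/(x^{n-m}),
\]
and the two summands are orthogonal. On the first, the form is diagonal with nonzero entries. On the second, it is anti-triangular with nonzero anti-diagonal. So $X$ is invertible and $Q$ is the characteristic polynomial. Its roots lie at the origin or on the unit circle.
\end{proof}

\subsection{An obstruction for chaotic attractors}

Proposition~\ref{prop:filter} depends on the possibility of filtering out the motion on the attractor while keeping the transient. The classical argument of Szeg\H{o} in prediction theory shows that a broadband spectrum prevents this.

Let $T$ and $f$ be continuous, and let $A=T(A)$ be a compact set carrying an invariant probability measure. The spectral measure of $f$ is the measure $\sigma_f$ on the unit circle with $\|p(U)f\|_{L^2}^2=\int|p|^2d\sigma_f$ for all polynomials $p$. Let $w$ be the density of its absolutely continuous part.

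\begin{proposition}[\textbf{Delays cannot approximate dissipative eigenfunctions in chaos}]\label{prop:chaos}
Suppose that $\int\log w>-\infty$, and that $|f\circ T^t(z_0)-f\circ T^t(z_*)|\le C\rho^t$ for some $z_*\in A$ and $\rho<1$. Let $\phi$ be a continuous eigenfunction with $|\lambda|<1$ and $\phi(z_0)\ne0$. Then no sequence $p_n(U)f$, with $p_n$ polynomials, converges to $\phi$ uniformly on $A\cup\{z_0\}$.
\end{proposition}

\begin{proof}
Since $T(A)=A$ and $|\lambda|<1$, the function $\phi$ vanishes on $A$. Uniform convergence would therefore give $p_n(U)f(z_*)\to0$ and $\int|p_n|^2w\to0$. Because $\log w$ is integrable, there is a zero-free function $D$ in the Hardy space $H^2$ with $|D|^2=w$ on the circle \cite{Duren}. Then $p_nD\to0$ in $H^2$, so $p_n\to0$ uniformly on compact subsets of the open disc. By Cauchy's estimate, the coefficients of $p_n$ satisfy $\sum_t|p_{n,t}|\rho^t\to0$. Hence $p_n(U)f(z_0)-p_n(U)f(z_*)\to0$, which contradicts $\phi(z_0)\ne0$.
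\end{proof}

Consider a topologically mixing hyperbolic attractor of a $C^2$ diffeomorphism, with its physical measure, and a H\"older observable that is not constant on it. The correlations decay exponentially, and each point of the basin lies on the stable manifold of a point of $A$ \cite{Bowen}. The density $w$ is then real-analytic and not identically zero, so both assumptions on $f$ hold. The proposition applies to every method that builds eigenfunctions linearly from delays of one observable, whatever the shape or the truncation of the Hankel matrix.

\section{Application to limit cycles and quasi-periodic attractors}\label{sec:examples}

\subsection{Phase and isostable coordinates of the Van der Pol oscillator}

Near a hyperbolic attracting limit cycle, a planar analytic flow is analytically conjugate to $\dot\theta=\Omega$, $\dot\chi=-\kappa\chi$ with $\kappa>0$ \cite{CFL,HL}. The Van der Pol oscillator is an example. Sampling at intervals $\Delta t$ gives \eqref{eq:normal} with $d=d'=1$ and eigenvalues
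\[
\lambda_{(k,\alpha)}=e^{(ik\Omega-\alpha\kappa)\Delta t},\qquad k\in\mathbb Z,\quad\alpha\ge0 .
\]
For almost every $\Delta t$ the rotation is typical. For almost every analytic observable and exact data, each of these eigenvalues and its eigenfunction is then computed with error at most $\exp(-n^{1-o(1)})$. The index $(1,0)$ gives the asymptotic phase that was computed in \cite{AM}. The index $(0,1)$ gives the Floquet exponent and the isostables, from the same trajectory.

\subsection{Two-frequency attractors}

For a typical 2-torus satisfying \eqref{eq:normal}, Proposition~\ref{prop:lower} gives the exponent $1/2$ for amplitudes on the attractor, $1/4$ for those of the slowest transient, $1/8$ for the next, and so on. To obtain $D$ correct digits one needs $D^{2+o(1)}$, $D^{4+o(1)}$ and $D^{8+o(1)}$ samples, respectively. For a limit cycle, $D^{1+o(1)}$ samples suffice on every circle. This difference is a property of the data, and no choice of algorithm removes it.

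\section{Summary and future work}\label{sec:summary}

We have shown that Hankel-DMD recovers the full Koopman mode expansion around nonresonant, analytically linearizable equilibria, limit cycles and tori, from one trajectory and almost any analytic observable. It finds the amplitudes at the best possible exponent for typical rotations, and its amplitudes identify the spurious eigenvalues away from the origin. The conclusion cannot be extended to all observables, nor can the convergence of eigenfunctions be extended to mixing hyperbolic attractors.

Several questions remain. Our proof uses the symmetry of the form $L(PR)$, and it does not cover rectangular Hankel matrices or a truncated SVD, both of which are common in practice. The results are asymptotic, they require the noise to decrease with $n$, and they do not certify any one given observable. Resonances that produce Jordan blocks, and systems of finite smoothness, are not treated. Lemma~\ref{lem:sens} makes no assumption on the origin of the data and may be of use in those cases.

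\begin{thebibliography}{99}\small

\bibitem{AM} H.~Arbabi and I.~Mezi\'c. Ergodic theory, dynamic mode decomposition, and computation of spectral properties of the Koopman operator. \emph{SIAM J. Appl. Dyn. Syst.}, 16:2096--2126, 2017.

\bibitem{BKMS} J.~Banks, A.~Kulkarni, S.~Mukherjee and N.~Srivastava. Gaussian regularization of the pseudospectrum and Davies' conjecture. \emph{Comm. Pure Appl. Math.}, 74, 2021.

\bibitem{Bowen} R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Mathematics 470, Springer, 1975.

\bibitem{CFL} X.~Cabr\'e, E.~Fontich and R.~de la Llave. The parameterization method for invariant manifolds III: overview and applications. \emph{J. Differential Equations}, 218, 2005.

\bibitem{CMT} S.~Chen, I.~Mezi\'c and S.~Tang. Beyond invariant dictionary: data-driven Koopman spectral recovery with filtered extended dynamic mode decomposition. arXiv:2608.02661.

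\bibitem{CMS} M.~J. Colbrook, I.~Mezi\'c and A.~Stepanenko. Adversarial dynamical systems characterize when data-driven learning succeeds or fails. arXiv:2407.06312.

\bibitem{CT} M.~J. Colbrook and A.~Townsend. Rigorous data-driven computation of spectral properties of Koopman operators for dynamical systems. \emph{Comm. Pure Appl. Math.}, 77, 2024.

\bibitem{Conway} J.~B. Conway. \emph{Functions of One Complex Variable}. Second edition, Springer, 1978.

\bibitem{DG} S.~Das and D.~Giannakis. Delay-coordinate maps and the spectra of Koopman operators. \emph{J. Stat. Phys.}, 175, 2019.

\bibitem{Duren} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{GN} J.~L. Gammel and J.~Nuttall. Convergence of Pad\'e approximants to quasianalytic functions beyond natural boundaries. \emph{J. Math. Anal. Appl.}, 43, 1973.

\bibitem{Hayman} W.~K. Hayman. \emph{Multivalent Functions}. Second edition, Cambridge University Press, 1994.

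\bibitem{HL} G.~Huguet and R.~de la Llave. Computation of limit cycles and their isochrons: fast algorithms and their convergence. \emph{SIAM J. Appl. Dyn. Syst.}, 12, 2013.

\bibitem{HSY} B.~R. Hunt, T.~Sauer and J.~A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.}, 27, 1992.

\bibitem{Koopman} B.~O. Koopman. Hamiltonian systems and transformation in Hilbert space. \emph{Proc. Natl. Acad. Sci. USA}, 17, 1931.

\bibitem{KM} M.~Korda and I.~Mezi\'c. On convergence of extended dynamic mode decomposition to the Koopman operator. \emph{J. Nonlinear Sci.}, 28:687--710, 2018.

\bibitem{KPM} M.~Korda, M.~Putinar and I.~Mezi\'c. Data-driven spectral analysis of the Koopman operator. \emph{Appl. Comput. Harmon. Anal.}, 48, 2020.

\bibitem{MauroyMezic} A.~Mauroy and I.~Mezi\'c. Analytic extended dynamic mode decomposition. arXiv:2405.15945.

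\bibitem{MMM} A.~Mauroy, I.~Mezi\'c and J.~Moehlis. Isostables, isochrons, and Koopman spectrum for the action-angle representation of stable fixed point dynamics. \emph{Physica D}, 261, 2013.

\bibitem{Mezic05} I.~Mezi\'c. Spectral properties of dynamical systems, model reduction and decompositions. \emph{Nonlinear Dynam.}, 41, 2005.

\bibitem{Mezic20} I.~Mezi\'c. Spectrum of the Koopman operator, spectral expansions in functional spaces, and state-space geometry. \emph{J. Nonlinear Sci.}, 30, 2020.

\bibitem{Mezic22} I.~Mezi\'c. On numerical approximations of the Koopman operator. arXiv:2009.05883.

\bibitem{MohrMezic} R.~Mohr and I.~Mezi\'c. Construction of eigenfunctions for scalar-type operators via Laplace averages with connections to the Koopman operator. arXiv:1403.6559.

\bibitem{Nuttall} J.~Nuttall. The convergence of Pad\'e approximants of meromorphic functions. \emph{J. Math. Anal. Appl.}, 31, 1970.

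\bibitem{Pommerenke} Ch.~Pommerenke. Pad\'e approximants and convergence in capacity. \emph{J. Math. Anal. Appl.}, 41, 1973.

\bibitem{PP} S.~Pozza and M.~S. Prani\'c. The Gauss quadrature for general linear functionals, Lanczos algorithm, and minimal partial realization. arXiv:1903.11395.

\bibitem{Rowley} C.~W. Rowley, I.~Mezi\'c, S.~Bagheri, P.~Schlatter and D.~S. Henningson. Spectral analysis of nonlinear flows. \emph{J. Fluid Mech.}, 641, 2009.

\bibitem{RB} M.~Ruth and D.~Bindel. Finding Birkhoff averages via adaptive filtering. arXiv:2403.19003.

\bibitem{SYC} T.~Sauer, J.~A. Yorke and M.~Casdagli. Embedology. \emph{J. Stat. Phys.}, 65, 1991.

\bibitem{Schmid} P.~J. Schmid. Dynamic mode decomposition of numerical and experimental data. \emph{J. Fluid Mech.}, 656, 2010.

\bibitem{SBJ} J.~Slipantschuk, O.~F. Bandtlow and W.~Just. Dynamic mode decomposition for analytic maps. \emph{Commun. Nonlinear Sci. Numer. Simul.}, 84, 2020.

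\bibitem{SM} Y.~Susuki and I.~Mezi\'c. A Prony approximation of Koopman mode decomposition. In \emph{54th IEEE Conference on Decision and Control}, 2015.

\bibitem{Takens} F.~Takens. Detecting strange attractors in turbulence. In \emph{Dynamical Systems and Turbulence}, Lecture Notes in Mathematics 898, Springer, 1981.

\bibitem{TongLi} Z.~Tong and Y.~Li. Weighted Birkhoff averages: deterministic and probabilistic perspectives. arXiv:2505.03210.

\bibitem{Tu} J.~H. Tu, C.~W. Rowley, D.~M. Luchtenburg, S.~L. Brunton and J.~N. Kutz. On dynamic mode decomposition: theory and applications. \emph{J. Comput. Dyn.}, 1, 2014.

\bibitem{Wormell} C.~L. Wormell. Orthogonal polynomial approximation and extended dynamic mode decomposition in chaos. arXiv:2305.08074.

\bibitem{ZR} H.~Zhang and V.~Rokhlin. Finding roots of complex analytic functions via generalized colleague matrices. arXiv:2307.14494.

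\end{thebibliography}
\end{document}
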